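\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{\bf Minimization with Optimal Marginal Balance: No Shift and No Variance Inflation at Any Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tao and Zhang recently gave a biased-coin minimization method whose marginal imbalances are bounded in probability and which, in the limit, has neither shift nor variance inflation. We construct a method with the same three coins that is free of shift and variance inflation at every sample size and whose marginal imbalances have the minimax order. With $n$ units, $p$ factors, target proportion $\pi$ and biased-coin probability $\rho$, each marginal imbalance has variance at most $C\min\{n\sigma^2,p\sigma^4/(\rho-\pi)^2\}$, where $\sigma^2=\pi(1-\pi)$ and $C$ is an absolute constant. The bound holds for every covariate sequence and any numbers of levels. Both results come from an exact formula for the covariance matrix of the assignments, which extends to multiple treatments.
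\end{abstract}

\section{Introduction}

Covariate-adaptive randomization aims to make treatment groups comparable in their prognostic factors. Stratified randomization does so when the strata are few, but its marginal imbalances grow with the number of strata, which is exponential in the number $p$ of factors. The minimization procedure (PS) of \citet{PS} therefore balances the margins directly. It can, however, harm covariates that it does not target. Their imbalance may have a larger variance than under complete randomization (CR) \citep{Zhao}. Under unequal allocation, procedures of this type may also let that imbalance drift linearly, which is called the shift problem \citep{LHM,FM}.

Several remedies are known. \citet{KT} preserve a rational allocation ratio at every step by pooling artificial arms. \citet{FM} remove the shift while keeping the imbalance bounded, and \citet{Zhang} removes both defects asymptotically while allowing the imbalance to grow. The closest result is that of \citet{TZ}, whose procedure we call TZ. For independent and identically distributed (i.i.d.) covariates, its marginal imbalances are $O_P(1)$, and the normalized imbalance of an additional covariate $Z$ is asymptotically centered normal with variance $\pi(1-\pi)\E[(Z-\Pi_{\mathcal X}Z)^2]$. Here $\Pi_{\mathcal X}$ is the projection onto the span of the level indicators.

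Two questions remain. First, these guarantees are limits, so they do not exclude bias or inflation in a trial of a given size. Second, the bounded imbalances may be large. In the simulations of \citet{TZ} they exceed those of PS, and we show below that their standard deviation can grow linearly in the total number of levels. Results on online vector balancing point to the order $\sqrt p$. Under equal allocation, \citet{KRR} and \citet{AA} attain this order for every covariate sequence, but they neither bound the allocation probabilities nor exclude variance inflation. The design of \citet{Arbour} allows unequal allocation and loses a factor $\log n$ in its variance bound.

We answer both questions with one procedure, which uses the same coins as TZ. It has three properties. First, each unit is treated with probability exactly $\pi$, whatever the covariate sequence. Second, the variances of the marginal imbalances have the minimax order simultaneously in $n$, $p$, $\pi$ and the bias of the coin. Third, for i.i.d.\ covariates, the imbalance of any $Z$ has an explicit variance which never exceeds that under CR, and its limiting variance is at most that under TZ. The contribution is theoretical: the constants are not optimized, and we do not give a fast implementation.

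Section \ref{sec2} defines the procedure, Section \ref{sec3} states its properties and the lower bounds, and Section \ref{sec4} lists what remains open. All proofs are in the appendix.

\section{New Minimization Procedure}\label{sec2}

Unit $k$ has covariates $X_k=(X_{k,1},\dots,X_{k,p})^\top$, where $X_{k,j}\in\{1,\dots,m_j\}$ and $m_j\ge2$. It receives the treatment ($T_k=1$) or the control ($T_k=0$). Fix $\pi\in(0,1)$ and $\pi<\rho<\min\{1,2\pi\}$, and put
\[
\sigma^2=\pi(1-\pi),\quad \delta=\rho-\pi,\quad m=\sum_{j}m_j,\quad
D_n(j;s)=\sum_{k=1}^n(T_k-\pi)\I\{X_{k,j}=s\}.
\]
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_u$ for the $L^u$ norm.

Let $\psi(x)$ be the vector of all level indicators and all stratum indicators of $x$, divided by $\sqrt{p+1}$. Then $v_k=\psi(X_k)$ is a unit vector. Only inner products of these vectors will be used, so the strata need not be listed. Let $V$ have rows $v_k^\top$, and let $G$ be the strictly lower triangular part of $VV^\top$. For $\mu\in(0,1]$ and a tuning parameter $\lambda\in(0,1]$, define
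\begin{equation}\label{Gamma}
L_\mu=(I+\mu G)^{-1},\qquad A_\mu=I-L_\mu,\qquad \Gamma=\tfrac12(L_\lambda+L_\lambda^\top).
\end{equation}
The leading $k\times k$ blocks of these matrices depend only on $v_1,\dots,v_k$. Our aim is to give the assignments the correlation matrix $\Gamma$.

The allocation probabilities will be bounded substitutes for linear forms. Let $N_1,N_2,\dots$ be i.i.d.\ standardized Bernoulli($\pi$) variables and let $B$ be a strictly lower triangular matrix. Let $h$ be the odd function with $h'(x)=\min\{(|x|-1)_+,1\}$. With $\eta=\delta/(4\sigma)$, set
\[
\eta_l=2^{-l}\eta/6,\qquad \lambda_l=16^{-l}\lambda,\qquad h_l(x)=\eta_lh(x/\eta_l),\qquad l\ge0 .
\]
Applying $h_l$ to each coordinate, define
\begin{equation}\label{cascade}
\begin{gathered}
Y^0=BN,\qquad r^{l+1}=h_l(Y^l)-\E[h_l(Y^l)],\qquad Y^{l+1}=A_{\lambda_{l+1}}r^{l+1},\\
\widehat Y=\sum_{l\ge0}(Y^l-r^{l+1}).
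\end{gathered}
\end{equation}
Thus the part of $Y^l$ that is too large is passed to a weaker linear feedback, which releases it gradually. Since $Y^l_k=0$ for $l\ge k-1$, each coordinate of $\widehat Y$ is a finite sum. The coordinate $\widehat Y_k$ is a function of $N_1,\dots,N_{k-1}$ determined by $v_1,\dots,v_k$ and the first $k$ rows of $B$. From $\E[Y^l]=0$ and $|x-h_l(x)|\le3\eta_l/2$ we get
\begin{equation}\label{bounded}
\E[\widehat Y_k]=0,\qquad |\widehat Y_k|\le\sum_{l\geq 0}3\eta_l=\eta .
\end{equation}
The procedure builds $B$ one row at a time.

\medskip\noindent
Step 1: Let the first row of $B$ be zero, set $b_1=0$, and draw $T_1$ with $\Pp(T_1=1)=\pi$.

\smallskip\noindent
Step 2: When unit $k$ arrives, form the residuals $\epsilon_i=(T_i-\pi)/\sigma-b_i$, $i<k$. For a candidate $k$th row of $B$, let $b_k$ be twice the mean of the function $\widehat Y_k$ when its arguments are drawn independently, on the same two values as $N_i$, with means $\epsilon_i/2$. Choose the row so that
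\begin{equation}\label{calib}
\E[b_k(T_i-\pi)]=\sigma\Gamma_{ki},\qquad i<k,
\end{equation}
where the expectation is over the earlier assignments, with the covariates held fixed.

\smallskip\noindent
Step 3: With probability $\sigma|b_k|/\delta$, select the coin $\rho$ if $b_k>0$ and the coin $2\pi-\rho$ if $b_k<0$. Otherwise select the coin $\pi$. Draw $T_k$ with the selected coin. Given the earlier assignments, unit $k$ is then treated with probability $\pi+\sigma b_k$.

\smallskip\noindent
Step 4: Return to Step 2 for the next unit.

\medskip
By \eqref{bounded}, $\sigma|b_k|\le\delta/2$. The appendix shows that the draws in Step 2 are well defined and that \eqref{calib} has a solution in the compact set \eqref{setA}. We use the lexicographically smallest solution in that set. Neither the sample size nor the covariate distribution is needed.

\begin{remark}
The matrix $\Gamma$ is the covariance of the real-valued recursion $y_k=-\lambda v_k^\top w_{k-1}+(1-\lambda/2)^{1/2}g_k$, $w_k=w_{k-1}+y_kv_k$, with independent $g_k\sim\mathcal N(0,1)$ and $w_0\sim\mathcal N(0,I/(2\lambda))$. Linear feedback of this kind is due to \citet{ALS}, and a stationary Gaussian start to \citet{LSS}. The task here is to reproduce this covariance exactly with binary assignments and bounded feedback. Sums of saturated linear feedbacks are familiar in control theory \citep{SSY}, and repeated truncation that preserves inner products appears in proofs of Grothendieck's inequality \citep{Blei}.
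\end{remark}

\section{Theoretical Properties}\label{sec3}

We start with the result on which the others rest. In the first two theorems the covariates are an arbitrary fixed sequence.

\begin{theorem}\label{thm:cov}
There is an absolute constant $c_0\in(0,1]$ with the following property. Let $0<\lambda\le c_0\delta^2/\sigma^2$, and let $v_1,v_2,\dots$ be any vectors of norm at most one. Then the equations \eqref{calib} can be solved for every $k$, and for every $n$,
\[
\Pp(T_n=1)=\pi,\qquad
\Cov(T_1,\dots,T_n)=\sigma^2\Gamma\preceq\sigma^2\Big\{\Big(1-\frac\lambda2\Big)I+\frac\lambda2VV^\top\Big\}^{-1}.
\]
\end{theorem}

For $\pi=1/2$, the last matrix is the bound that \citet{GSW} prove for the Gram--Schmidt Walk design with robustness parameter $1-\lambda/2$. That design needs all covariates in advance. In the next three theorems our procedure uses $v_k=\psi(X_k)$ and $\lambda=c_0\delta^2/\sigma^2$.

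\begin{theorem}\label{thm:margin}
For every covariate sequence and all $n$, $j$ and $s$, we have $\E[D_n(j;s)]=0$ and
\begin{equation}\label{upper}
\E[D_n(j;s)^2]\le2\sigma^2\min\Big\{n,\frac{p+1}\lambda\Big\}\le\frac4{c_0}\min\Big\{n\sigma^2,\frac{p\sigma^4}{\delta^2}\Big\}.
\end{equation}
The same holds for each within-stratum imbalance. Moreover, for a constant $C_\pi$ depending only on $\pi$,
\begin{equation}\label{max}
\E\Big[\max_{j,s}D_n(j;s)^2\Big]\le C_\pi\,p\,\delta^{-2}\log^3m .
\end{equation}
\end{theorem}

Theorem \ref{thm:margin} gives the conclusion $D_n(j;s)=O_P(1)$ of \citet[Theorem 3.1]{TZ} without a sampling assumption, and \eqref{upper} does not involve the numbers of levels or their frequencies. To see that it is sharp, call a sequential procedure \emph{$\delta$-biased} if the probability of treatment, given the earlier assignments and the covariates seen so far, always lies in $[\pi-\delta,\pi+\delta]$. Both TZ and our procedure are $\delta$-biased.

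\begin{theorem}\label{thm:lower}
Let the $X_k$ be i.i.d.\ with independent coordinates.

(i) Suppose each coordinate is uniform on $\{1,2\}$ and $n\sigma^2\ge1$. Then every $\delta$-biased procedure satisfies
\[
\max_{k\le n}\max_{j,s}\E[D_k(j;s)^2]\ge\frac1{144}\min\Big\{n\sigma^2,\frac{p\sigma^4}{\delta^2}\Big\}.
\]

(ii) Suppose coordinate $j$ is uniform on $\{1,\dots,m_j\}$ for every $j$. Then TZ satisfies
\[
\sup_n\max_{j,s}\|D_n(j;s)\|_2\ge\frac{m\sigma^4}{48\delta}-\frac14 .
\]
\end{theorem}

Part (i) is a version, explicit in $\pi$ and $\delta$, of the lower bounds that \citet{TZhd} obtain for particular procedures. It also covers procedures that have shift or inflation. Hence removing these defects costs at most a constant factor in worst-case marginal variance. Together with \eqref{upper}, it shows that the range of $\lambda$ in Theorem \ref{thm:cov} is optimal up to the value of $c_0$. By part (ii), for fixed $\pi$ and $\rho$, the worst-case standard deviation falls from order at least $m\geq 2p$ under TZ to order $\sqrt p$.

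We now turn to $S_n=\sum_{k=1}^n(T_k-\pi)Z_k$, where $Z_k$ is an additional covariate that need not be observed.

\begin{assumption}\label{iid}
The pairs $(X_k,Z_k)$ are i.i.d.\ copies of $(X,Z)$, they are independent of the random numbers used by the procedure, and $\E[Z^2]<\infty$.
\end{assumption}

Define an operator on square integrable functions of $(X,Z)$ by $\mathcal KF=\psi(X)^\top\E[\psi(X)F]$. It is self-adjoint and satisfies $0\preceq\mathcal K\preceq I$.

\begin{theorem}\label{thm:Z}
Under Assumption \ref{iid} the following hold.

(i) For every $n$, $\E[S_n]=0$ and
\[
\Var(S_n)=\sigma^2\sum_{k=0}^{n-1}\E\big[Z\,(I-\lambda\mathcal K)^kZ\big]\le n\sigma^2\E[Z^2].
\]

(ii) For every $n\ge2$ and every $W=\sum_{j,s}\beta_{j,s}\I\{X_j=s\}$, where $X_j$ is here the $j$th coordinate of $X$,
\[
\Var(S_n)\le n\sigma^2\E[(Z-W)^2]+4\sigma^2(p+1)|\beta|^2/\lambda .
\]

(iii) As $n\to\infty$, $n^{-1/2}S_n\xrightarrow{d}\mathcal N\big(0,\sigma^2\E[\Var(Z\mid X)]\big)$.
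\end{theorem}

The right side in (i) is the variance under CR, so there is no shift and no inflation at any sample size. With $W=\Pi_{\mathcal X}Z$, the leading term in (ii) is $n$ times the limiting variance in \citet[Theorem 3.2]{TZ}, and the remainder does not grow with $n$. This bound remains informative when the strata far outnumber the units. The limit in (iii) is that of stratified randomization. It is strictly smaller than the limit under TZ unless $\E[Z\mid X]$ is additive in the factors.

\begin{remark}
Some sampling assumption is needed in (i). A correlation matrix dominated by $I$ equals $I$, so a design with $\Pp(T_k=1)=\pi$ that inflates the variance for no fixed sequence $(Z_k)$ also reduces it for none. For fixed sequences, Theorem \ref{thm:cov} bounds the inflation factor by $(1-\lambda/2)^{-1}$.
\end{remark}

Finally, we treat several arms, an extension proposed by \citet{TZ}.

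\begin{theorem}\label{thm:multi}
Let arms $0,\dots,q$ have target proportions $\pi_0,\dots,\pi_q>0$. There is $c>0$, depending only on these proportions, with the following property. If $0<\delta<\min_a\pi_a$ and $0<\lambda\le c\delta^2$, then there is a sequential procedure whose allocation probabilities stay within $\delta$ of the targets and which, for all vectors $v_k$ of norm at most one, satisfies $\Pp(T_k=a)=\pi_a$ and
\[
\Cov\big(\I\{T_k=a\},\I\{T_i=a'\}\big)=\Gamma_{ki}\big(\pi_a\I\{a=a'\}-\pi_a\pi_{a'}\big).
\]
\end{theorem}

The first inequality in \eqref{upper} and Theorem \ref{thm:Z}(i)--(ii) use only means and covariances. They therefore hold for each arm and each contrast of arms, with $\sigma^2$ replaced by the corresponding variance under CR.

\section{Conclusion}\label{sec4}

The conventional biased coin can deliver marginal variances of the minimax order together with exact freedom from shift and variance inflation. Two problems are left open. First, the expectations in \eqref{calib} are finite sums with exponentially many terms, and our proof gives a very small $c_0$. We therefore claim no numerical advantage over TZ when the factors are few, and an efficient rule with good constants would be valuable. Second, although \eqref{upper} is sharp for individual margins, the bound \eqref{max} for the largest margin exceeds the lower bound by a factor $\log^3m$. We have not determined the correct order of that maximum.

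\appendix
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\section{Proof of the Main Results}

We first prove two lemmas. Write $L=L_\lambda$ and $Q=(1-\lambda/2)I+(\lambda/2)VV^\top$. The energy inequality in the first proof is the one used for least-mean-squares filters by \citet{HSK}.

\begin{lemma}\label{lem:filter}
Let $|v_k|\le1$ for all $k$, and let $0<\mu\le1$. Then $\|A_\mu\|\le1$ and $\|V^\top L_\mu\|\le\mu^{-1/2}$. The rows and columns of $A_\mu$ have norm at most $\sqrt\mu$, and its entries have absolute value at most $\mu$. Moreover,
\begin{equation}\label{sandwich}
(1-\lambda/2)LL^\top\preceq\Gamma\preceq Q^{-1}\preceq2I,\qquad V^\top\Gamma V\preceq(2/\lambda)I .
\end{equation}
\end{lemma}

\begin{proof}
Given $x$, put $y=L_\mu x$, $f=A_\mu x$ and $w_k=\sum_{i\le k}y_iv_i$. Then $x=y+f$ and $f_k=\mu v_k^\top w_{k-1}$, so
\[
\mu|w_k|^2-\mu|w_{k-1}|^2\le2f_ky_k+y_k^2=x_k^2-f_k^2 .
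\]
Summing gives $\mu|w_k|^2+\sum_{i\le k}f_i^2\le|x|^2$. This proves both operator bounds. It also gives $|f_k|\le\sqrt\mu|x|$, which is the row bound. Reversing the order of the $v_k$ transposes $A_\mu$, up to relabelling, and this gives the column bound. If $x$ is the $i$th basis vector, then $w_i=v_i$ and $w_k=(I-\mu v_kv_k^\top)w_{k-1}$ for $k>i$. Hence $|f_k|\le\mu$.

Next, $\Gamma=LHL^\top$ with $H=I+(\lambda/2)(G+G^\top)\succeq Q\succeq(1-\lambda/2)I$. This gives the lower bound on $\Gamma$. For any $z$ and $y=L^\top z$ we have $z^\top\Gamma z=z^\top y=y^\top Hy$, so
\[
z^\top\Gamma z\le2z^\top y-y^\top Qy\le z^\top Q^{-1}z .
\]
If $z=V\beta$, the middle expression is at most $2\beta^\top V^\top y-(\lambda/2)|V^\top y|^2\le2|\beta|^2/\lambda$.
\end{proof}

Call a matrix \emph{$K$-admissible} if its operator norm is at most $K$, its rows and columns have norm at most $K\sqrt\lambda$, and its entries have absolute value at most $K^2\lambda$.

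In the next lemma $\eta>0$ is arbitrary, and $N_1,\dots,N_n$ are i.i.d.\ variables with mean zero and variance one that take two values at distance $J$. For a function $F$ of $N$, let $\nabla_iF$ be its difference quotient between the two values of $N_i$. For vector-valued $F$, let $\nabla F$ be the matrix with $(k,i)$ entry $\nabla_iF_k$. The Efron--Stein inequality reads $\Var(F)\le\sum_i\E[(\nabla_iF)^2]$.

\begin{lemma}\label{lem:sat}
For $K\ge1$ and $\kappa>0$ there is $\gamma_0=\gamma_0(K,\kappa)>0$ with the following property. Suppose $J\le1/\eta$, $\sqrt\lambda\le\gamma_0\eta$, and $B$ is strictly lower triangular and $K$-admissible. Then $d=BN-\widehat Y$, with $\widehat Y$ as in \eqref{cascade}, satisfies for all $z\in\mathbb R^n$ and all $i,k$,
\[
\begin{array}{ll}
\text{(a)}\ \|z^\top d\|_2\le\kappa|L^\top z|,&\text{(b)}\ \|d_k\|_2\le\kappa\sqrt\lambda,\\[4pt]
\text{(c)}\ \E|\nabla_i(z^\top d)|\le\kappa\sqrt\lambda\,|z|,\qquad&\text{(d)}\ \E|\nabla_id_k|\le K\lambda .
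\end{array}
\]
\end{lemma}

\begin{proof}
Put $\gamma=\sqrt\lambda/\eta$ and $\zeta=12K\gamma$, and assume $\zeta\le1/32$. Note that $J\sqrt\lambda\le\gamma$ and $\sqrt{\lambda_l}/\eta_l=6\gamma2^{-l}$.

We begin with bounds that hold for every value of $N$. Since $h_l$ is $1$-Lipschitz, $|\nabla_ir_k^{l+1}|\le|\nabla_iY_k^l|$. Also $\nabla Y^l=A_{\lambda_l}\nabla r^l$ for $l\ge1$. By Lemma \ref{lem:filter} and induction, all columns of $\nabla Y^l$ and $\nabla r^l$ have norm at most $K\sqrt\lambda$, and
\begin{equation}\label{entry}
|\nabla_iY_k^l|\le K\sqrt{\lambda\lambda_l},\qquad l\ge1 .
\end{equation}
Using the entry bound on $B$ when $l=0$, we see that changing one $N_i$ moves $Y_k^l$ by at most $JK^2\sqrt{\lambda\lambda_l}\le6K^2\gamma^2\eta_l\le\eta_l/2$. Since $h_l$ vanishes on $[-\eta_l,\eta_l]$,
\begin{equation}\label{support}
\nabla r^{l+1}=P_l\nabla r^{l+1},\qquad P_l=\operatorname{diag}\big(\I\{|Y_k^l|>\eta_l/2\}\big).
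\end{equation}

We claim that for all $l\ge0$,
\begin{equation}\label{op}
\text{the rows of }\nabla Y^l\text{ have norm at most }2K\sqrt{\lambda_l},\quad\text{and}\quad\|\nabla r^{l+1}\|\le2K .
\end{equation}
The row bound holds for $l=0$ by assumption. For $l\ge1$ it follows from $\|\nabla r^l\|\le2K$ and Lemma \ref{lem:filter}. Because $h_l'$ is $\eta_l^{-1}$-Lipschitz,
\[
\nabla_ir_k^{l+1}=h_l'(Y_k^l)\nabla_iY_k^l+M_{ki},\qquad|M_{ki}|\le\frac J{2\eta_l}(\nabla_iY_k^l)^2 .
\]
By the Schur test, $\|M\|^2$ is at most the product of the largest absolute row sum and the largest absolute column sum of $M$. Hence
\[
\|M\|\le\frac J{2\eta_l}\cdot2K\sqrt{\lambda_l}\cdot K\sqrt\lambda\le6K^2\gamma^22^{-l}.
\]
As $0\le h_l'\le1$, we obtain $\|\nabla Y^{l+1}\|\le\|\nabla r^{l+1}\|\le\|\nabla Y^l\|+6K^2\gamma^22^{-l}$. These norms are therefore at most $K+12K^2\gamma^2\le2K$, which proves \eqref{op} by induction.

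Now let $\nu_l=\max_k\Pp(|Y_k^l|>\eta_l/2)$, so that $\E|P_lz|^2\le\nu_l|z|^2$. The Efron--Stein inequality, \eqref{support} and \eqref{op} give $\|z^\top r^{l+1}\|_2\le2K\sqrt{\nu_l}\,|z|$. In particular, $\|Y_k^{l+1}\|_2\le2K\sqrt{\nu_l\lambda_{l+1}}$, and Chebyshev's inequality yields $\sqrt{\nu_{l+1}}\le\zeta\sqrt{\nu_l}$. Likewise $\|Y_k^0\|_2\le K\sqrt\lambda$ yields $\sqrt{\nu_0}\le\zeta$. Thus, for $l\ge1$,
\begin{equation}\label{decay}
\sqrt{\nu_{l-1}}\le\zeta^l,\qquad\|z^\top r^l\|_2\le2K\zeta^l|z|,\qquad\|Y_k^l\|_2\le2K\zeta^l\sqrt{\lambda_l}.
\end{equation}
Rearranging \eqref{cascade} in two ways gives
\begin{equation}\label{d}
d=\sum_{l\ge1}L_{\lambda_l}r^l=r^1-\sum_{l\ge1}(Y^l-r^{l+1}).
\end{equation}

The matrix $L^{-1}L_{\lambda_l}=I+(16^l-1)A_{\lambda_l}$ has norm at most $16^l$, and $\|L_{\lambda_l}\|\le2$. The first form in \eqref{d} therefore gives
\begin{align*}
\|z^\top d\|_2&\le2K|L^\top z|\sum_{l\ge1}(16\zeta)^l,\\
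\E|\nabla_i(z^\top d)|&\le K\sqrt\lambda\sum_{l\ge1}\E|P_{l-1}L_{\lambda_l}^\top z|\le2K\sqrt\lambda\,|z|\sum_{l\ge1}\zeta^l .
\end{align*}
For the second form, note that $|\nabla_ir_k^1|\le|B_{ki}|\I\{|Y_k^0|>\eta_0/2\}$. Hence $\E|\nabla_ir_k^1|\le K^2\zeta^2\lambda$ and, by Efron--Stein, $\|r_k^1\|_2\le K\zeta\sqrt\lambda$. The variable $Y_k^l-r_k^{l+1}$ is the centered image of $Y_k^l$ under $x\mapsto x-h_l(x)$, a $1$-Lipschitz map that fixes zero. By \eqref{decay} and \eqref{entry},
\[
\|d_k\|_2\le K\sqrt\lambda\Big(\zeta+2\sum_{l\ge1}\zeta^l\Big),\qquad
\E|\nabla_id_k|\le K\lambda\Big(K\zeta^2+\frac13\Big).
\]
All four assertions follow once $\zeta$ is small enough in terms of $K$ and $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:cov} and \ref{thm:multi}]
We treat $q+1$ arms. The case $q=1$ is the procedure of Section \ref{sec2}. For $1\le a\le q$, put
\[
\sigma_a^2=\pi_a(1-\pi_a),\qquad\xi_k^a=\frac{\I\{T_k=a\}-\pi_a}{\sigma_a},\qquad\eta=\frac\delta{4q^2\max_a\sigma_a}.
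\]
Since $\delta\le2\sigma_a^2$, we have $\eta\le\sigma_a$. Let $R$ be the covariance matrix of $\xi_k=(\xi_k^a)_{a\le q}$ under CR, and let $\omega\in(0,1]$ be its smallest eigenvalue. Below, $C$ denotes constants that depend only on $q$ and $\omega$, and not on the number $K$ chosen later. If $q=1$ then $\omega=1$, so all constants are absolute. We must arrange that $\xi=(\xi_1,\dots,\xi_n)$ has mean zero and covariance $\Gamma\otimes R$. The assertions about arm $0$ then follow by linearity, and the matrix inequality in Theorem \ref{thm:cov} is part of \eqref{sandwich}.

\medskip\noindent\emph{The design attached to a matrix $B$.}
Let $b_k=\E[\xi_k\mid T_1,\dots,T_{k-1}]$ and $\epsilon_k=\xi_k-b_k$. We will always have $|b_k^a|\le2q\eta$. All $q+1$ allocation probabilities are then within $\delta/2$ of their targets, hence between $1/2$ and $3/2$ times their targets. Since a variance is a minimum of mean squares, it follows that
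\begin{equation}\label{eps}
\tfrac12R\preceq\Cov(\epsilon_k\mid T_1,\dots,T_{k-1})\preceq\tfrac32R .
\end{equation}

Given the assignment sequence $T$, draw independent variables $N_k^a$ with values in $\{-\pi_a/\sigma_a,(1-\pi_a)/\sigma_a\}$ and means $\epsilon_k^a/2$. This is possible. Indeed, if $g$ is the current probability of arm $a$, then $\sigma_a\epsilon_k^a\in\{-g,1-g\}$, while $g\le2\pi_a$ and $1-g\le2(1-\pi_a)$. The variable $N_k^a$ can be drawn right after $T_k$, and it does not affect later assignments. Let $\mathcal H_k$ be generated by the assignments and these variables up to time $k$. Then $\E[N_k^a\mid\mathcal H_{k-1}]=0$, which determines the conditional law of $N_k^a$. Hence each sequence $N^a$ is i.i.d.\ standardized Bernoulli, with $J=1/\sigma_a\le1/\eta$, and $(N_k^a)_{k>i}$ is independent of $\mathcal H_i$.

Any function $F$ of $N^a$ can be written as $F^\circ+N_i^a\nabla_iF$, where $F^\circ$ and $\nabla_iF$ do not involve $N_i^a$. Condition on $\mathcal H_{i-1}$ and $(N_k^a)_{k>i}$. Then $\epsilon_i^{a'}$ has mean zero, and $N_i^a\epsilon_i^{a'}$ has mean $\frac12\E[\epsilon_i^a\epsilon_i^{a'}\mid\mathcal H_{i-1}]\in[-\frac34,\frac34]$. Therefore
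\begin{equation}\label{corr}
|\E[F\epsilon_i^{a'}]|\le\E|\nabla_iF| .
\end{equation}

Let $B$ be an $nq\times nq$ matrix whose $n\times n$ submatrices $B^{aa'}$, indexed by pairs of arms, are strictly lower triangular. Let $\widehat Y^{aa'}$ be the result of \eqref{cascade} applied to $B^{aa'}N^{a'}$. Define the design recursively by
\[
b_k^a=2\sum_{a'}\E[\widehat Y_k^{aa'}\mid T_1,\dots,T_{k-1}].
\]
By \eqref{bounded}, $|b_k^a|\le2q\eta$ and $\E[b_k]=0$. Thus $\Pp(T_k=a)=\pi_a$ and $\Cov(\xi_k)=R$, whatever $B$ is.

Conditioning on all of $T$ in the last display gives the same value, and $\epsilon^a=2\E[N^a\mid T]$. Hence $e=B\epsilon-b$ satisfies $e^a=2\sum_{a'}\E[d^{aa'}\mid T]$, where $d^{aa'}=B^{aa'}N^{a'}-\widehat Y^{aa'}$. Put $\kappa=\sqrt{\omega/8}$ and assume
\begin{equation}\label{range}
\sqrt\lambda\le\gamma_0\big(K,\kappa/(2q^2)\big)\,\eta .
\end{equation}
If $B$ is $K$-admissible, then so is each $B^{aa'}$. Lemma \ref{lem:sat}, Jensen's inequality and \eqref{corr} then give
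\begin{align}
\|z^\top e\|_2&\le\kappa|(L\otimes I)^\top z|,&\|e_k^a\|_2&\le\kappa\sqrt\lambda,\label{e1}\\
|\E[(z^\top e)\epsilon_i^{a}]|&\le\kappa\sqrt\lambda\,|z|,&|\E[e_k^a\epsilon_i^{a'}]|&\le2qK\lambda.\label{e2}
\end{align}

We choose the rows of $B$ by induction from the compact convex set
\begin{equation}\label{setA}
\mathcal A=\big\{\alpha:\ |\alpha|\le5\sqrt{\lambda/\omega},\ \text{all entries of $\alpha$ lie in }[-K^2\lambda,K^2\lambda]\big\}.
\end{equation}
The hypothesis at time $n$ is that $B$ is $K$-admissible, its rows lie in $\mathcal A$, and $\Cov(\xi)=\Gamma\otimes R$. It holds for $n=1$ with $B=0$. Assume that it holds at time $n$.

\medskip\noindent\emph{The exact covariance improves the bounds on $B$.}
By \eqref{sandwich} and \eqref{eps},
\begin{equation}\label{norms}
\frac\omega2|(L\otimes I)^\top z|^2\le\|z^\top\xi\|_2^2\le2q|z|^2,\qquad
\frac\omega2|z|^2\le\|z^\top\epsilon\|_2^2\le\frac{3q}2|z|^2 .
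\end{equation}
Since $(I+B)\epsilon=\xi+e$, the first bound in \eqref{e1} gives
\begin{equation}\label{angle}
\|z^\top(I+B)\epsilon-z^\top\xi\|_2\le\tfrac12\|z^\top\xi\|_2 .
\end{equation}
With \eqref{norms}, this shows that $|(I+B)^\top z|\le C\|z^\top\xi\|_2\le C|z|$. Hence $\|B\|\le C$.

The rows of $B$ lie in $\mathcal A$, so \eqref{e1} and \eqref{norms} give $\|b_i^a\|_2\le C\sqrt\lambda$. Let $z$ be supported on times after $i$, and let $(B^\top z)_i\in\mathbb R^q$ be the block at time $i$. Then
\[
\Cov(\epsilon_i)(B^\top z)_i=\E[\{z^\top(\xi+e)\}\epsilon_i]
=\E[(z^\top\xi)\xi_i]-\E[(z^\top\xi)b_i]+\E[(z^\top e)\epsilon_i].
\]
Each term on the right has norm at most $C\sqrt\lambda|z|$. For the first, use $\Gamma_{ki}=-(A_\lambda)_{ki}/2$ for $k>i$ and the column bound in Lemma \ref{lem:filter}. For the second use the Cauchy--Schwarz inequality, and for the third use \eqref{e2}. Hence the columns of $B$ have norm at most $C\sqrt\lambda$.

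These two bounds do not involve $K$. So if $K$ is large enough in terms of $q$ and $\omega$, then extending $B$ to time $n+1$ by any $q$ rows from $\mathcal A$ leaves it $K$-admissible. In particular, \eqref{e1} and \eqref{e2} hold for every such extension.

\medskip\noindent\emph{Choice of the next rows.}
Let $\Pi_\xi$ be the orthogonal projection in $L^2$ onto the span of the coordinates of $\xi_1,\dots,\xi_n$. Since $I+B$ is invertible, every $F=\alpha^\top\epsilon$ equals $z^\top(I+B)\epsilon$ for some $z$. Then \eqref{angle} gives
\[
\|\Pi_\xi F\|_2\ge\tfrac12\|z^\top\xi\|_2\ge\tfrac13\|F\|_2 .
\]
The spans of $\epsilon$ and $\xi$ both have dimension $nq$. Thus $\Pi_\xi$ maps the first bijectively onto the second, with an inverse of norm at most $3$.

Fix an arm $a$. Let $\ell$ be the linear combination of $\xi_1^a,\dots,\xi_n^a$ with $\E[\ell\xi_i^a]=\Gamma_{n+1,i}$ for $i\le n$. Then $\E[\ell\xi_i^{a'}]=\Gamma_{n+1,i}R_{aa'}$ for all $a'$. By the Schur complement formula and \eqref{sandwich},
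\[
1-\|\ell\|_2^2=\min\{z^\top\Gamma z:z\in\mathbb R^{n+1},\ z_{n+1}=1\}\ge1-\lambda/2,
\]
because the last coordinate of $L^\top z$ is $1$. So $\|\ell\|_2\le\sqrt{\lambda/2}$.

Among the new rows, $e_{n+1}^a$ depends only on the row $\alpha$ of arm $a$, and it does so continuously. Write it as $e(\alpha)$. For $\alpha\in\mathcal A$, let $\Phi(\alpha)$ be the unique vector for which
\[
U=\ell+e(\alpha)-\Phi(\alpha)^\top\epsilon\quad\text{satisfies}\quad\Pi_\xi U=0 .
\]
The map $\Phi$ is continuous. By \eqref{e1} and \eqref{norms},
\[
|\Phi(\alpha)|\le3\sqrt{2/\omega}\,\big(\sqrt{\lambda/2}+\kappa\sqrt\lambda\big)\le5\sqrt{\lambda/\omega},\qquad\|U\|_2\le C\sqrt\lambda .
\]
Using $\epsilon_i=\xi_i-b_i$ and $\E[U\xi_i]=0$, we also find
\[
\Cov(\epsilon_i)\Phi(\alpha)_i=\E[\ell\xi_i]+\E[(U-\ell)b_i]+\E[e(\alpha)\epsilon_i].
\]
The first term has norm at most $C\lambda$ by the entry bound in Lemma \ref{lem:filter}. The second has norm at most $C\lambda$ by Cauchy--Schwarz, and the third at most $CK\lambda$ by \eqref{e2}. The entries of $\Phi(\alpha)$ are thus bounded by $CK\lambda$, which is at most $K^2\lambda$ if $K$ is large enough. Fix $K=K(q,\omega)$ meeting this requirement and the earlier one.

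We have shown that $\Phi$ maps $\mathcal A$ into itself, so it has a fixed point $\alpha$ by Brouwer's theorem. Take the lexicographically smallest one, which depends only on $v_1,\dots,v_{n+1}$. For this row, $b_{n+1}^a=\alpha^\top\epsilon-e(\alpha)=\ell-U$, and therefore
\[
\E[\xi_{n+1}^a\xi_i^{a'}]=\E[b_{n+1}^a\xi_i^{a'}]=\Gamma_{n+1,i}R_{aa'},\qquad i\le n .
\]
For $q=1$ the fixed points are exactly the solutions of \eqref{calib} in $\mathcal A$. Choosing a row in this way for each $a$, and recalling that $\Cov(\xi_{n+1})=R$ and $\Gamma_{n+1,n+1}=1$, completes the induction.

Finally, \eqref{range} holds when $\lambda\le c\delta^2$ for a constant $c$ depending only on the targets. For $q=1$ it reads $\lambda\le(\gamma_0^2/16)\,\delta^2/\sigma^2$, with $\gamma_0$ absolute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:margin}]
A marginal or within-stratum imbalance equals $\sigma z^\top\xi$, where $z=V\beta$, $|\beta|^2=p+1$ and $|z|^2\le n$. It has mean zero, and \eqref{upper} follows from Theorem \ref{thm:cov} and \eqref{sandwich}.

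For \eqref{max}, let $u\ge2$ and write $z^\top\xi=z^\top(I+B)\epsilon-z^\top e$. We showed above that $|(I+B)^\top z|\le C\|z^\top\xi\|_2\le C\sqrt{p/\lambda}$. Since $|\epsilon_k|\le1/\sigma$, Azuma's inequality gives
\[
\|z^\top(I+B)\epsilon\|_u\le C_\pi\sqrt{up/\lambda}.
\]

For $z^\top e$ we use Theorem 2 of \citet{BBLM}. For a function $F$ of independent variables, each taking two values at distance $J$, it gives
\[
\|F-\E F\|_u\le CJ\sqrt u\,\Big\|\Big\{\sum_i(\nabla_iF)^2\Big\}^{1/2}\Big\|_u,\qquad u\ge2,
\]
with an absolute constant $C$. Here $J=1/\sigma$. We keep the notation of Lemma \ref{lem:sat}. By \eqref{support}, \eqref{op} and $\E|P_ly|^u\le\nu_l|y|^u$, for every vector $y$,
\[
\|y^\top r^{l+1}\|_u\le C_\pi\sqrt u\,\nu_l^{1/u}|y| .
\]
By \eqref{op} we also have $\|Y_k^l\|_{3u}\le C_\pi\sqrt{u\lambda_l}$. Markov's inequality then gives $\nu_l^{1/u}\le\min\{1,(C_\pi\sqrt u\,2^{-l})^3\}$. Lemma \ref{lem:filter} gives $|L_{\lambda_l}^\top z|\le4^l|\beta|/\sqrt\lambda$. Hence, by \eqref{d},
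\[
\|z^\top e\|_u\le2\|z^\top d\|_u\le C_\pi\sqrt{up/\lambda}\sum_{l\ge0}4^l\min\{1,(\sqrt u\,2^{-l})^3\}\le C_\pi u^{3/2}\sqrt{p/\lambda}.
\]
Thus $\|D_n(j;s)\|_u\le C_\pi u^{3/2}\sqrt p/\delta$. The $L^2$ norm of the maximum over the $m$ margins is at most $m^{1/u}$ times this bound. Taking $u=2+\log m$ proves \eqref{max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(i) Let $\tau^2$ be the maximum in the statement. Let $\chi_k\in\{-1,1\}^p$ have coordinates $\I\{X_{k,j}=1\}-\I\{X_{k,j}=2\}$, and put $\Delta_k=\sum_{i\le k}(T_i-\pi)\chi_i$. Then $\E|\Delta_k|^2\le4p\tau^2$ for $k\le n$. The vector $\chi_k$ is independent of $\Delta_{k-1}$ and has identity second moment matrix, so $\E|\Delta_{k-1}^\top\chi_k|\le2\tau\sqrt p$. Hence
\[
\E|\Delta_k|^2-\E|\Delta_{k-1}|^2\ge-4\delta\tau\sqrt p+p\,\E[(T_k-\pi)^2].
\]
We use the identity
\begin{equation}\label{square}
(T_k-\pi)^2=\sigma^2+(1-2\pi)(T_k-\pi).
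\end{equation}
The overall imbalance is a sum of two marginal imbalances, so $\sum_{k\le n}\E[(T_k-\pi)^2]\ge n\sigma^2-2\tau$. Summing over $k$ and dividing by $p$ gives
\[
4\tau^2+2\tau+4\delta n\tau/\sqrt p\ge n\sigma^2 .
\]
One of the three terms on the left is at least $n\sigma^2/3$. Since $n\sigma^2\ge1$, each case implies the assertion.

(ii) Before seeing $X_k$, TZ selects one margin $(j^*;s^*)$. It then treats unit $k$ with probability $\pi+\theta\,\I\{X_{k,j^*}=s^*\}$, where $\theta\in\{0,\pm\delta\}$ is also fixed before $X_k$ is seen. Let $\tau$ be the supremum in the statement, which we may assume to be finite. Put $t=4\tau+1$ and $f(x)=(t^2+x^2)^{1/2}$. Then $f$ is convex, $|f'|\le1$, and $f''\ge1/(3t)$ on $[-t,t]$.

Group the levels of each factor into disjoint pairs, which gives at least $m/3$ pairs in all. For a pair $\{s,s'\}$ of factor $j$, let $\Delta_k=D_k(j;s)-D_k(j;s')$. Condition on the past and on the selected margin. By independence and uniformity, $\Delta_k-\Delta_{k-1}$ has mean zero unless the selected margin belongs to the pair, and then its mean is at most $\delta/m_j$ in absolute value. The increment is bounded by $1$. Its second moment is at least $2\sigma^4/m_j$, because $|T_k-\pi|\ge\sigma^2$. Finally, $\Pp(|\Delta_{k-1}|\le4\tau)\ge3/4$. Taylor's formula therefore gives
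\[
m_j\,\E[f(\Delta_k)-f(\Delta_{k-1})]\ge\frac{\sigma^4}{4t}-\delta\,\Pp(\text{the selected margin belongs to the pair}).
\]
So the sum of $m_j\E[f(\Delta_k)]$ over all pairs increases by at least $m\sigma^4/(12t)-\delta$ at each step. This sum is bounded in $k$, which forces $t\ge m\sigma^4/(12\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
(i) Apply Theorem \ref{thm:cov} conditionally on all $(X_k,Z_k)$. With $\mathbf Z=(Z_1,\dots,Z_n)^\top$ and $y=L\mathbf Z$, this gives $\E[S_n]=0$ and
\[
\Var(S_n)=\sigma^2\E[\mathbf Z^\top\Gamma\mathbf Z]=\sigma^2\sum_{k=1}^n\E[Z_ky_k].
\]
Here $y_k=Z_k-\lambda v_k^\top w_{k-1}$, and $w_{k-1}=\sum_{i<k}y_iv_i$ is independent of $(X_k,Z_k)$. Put $F_k=Z-\lambda\psi(X)^\top\E[w_k]$. Then
\[
\E[Z_ky_k]=\E[ZF_{k-1}],\qquad\E[w_k]-\E[w_{k-1}]=\E[\psi(X)F_{k-1}].
\]
The second identity gives $F_k=(I-\lambda\mathcal K)F_{k-1}$, and $F_0=Z$. This proves the formula. The inequality follows from $0\preceq I-\lambda\mathcal K\preceq I$.

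(ii) For $x\in[0,1)$, put $g(x)=\sum_{k=0}^{n-1}(1-x)^k$. Convexity in $k$ gives
\[
(1-x)^k\le1-\frac kn\{1-(1-x)^n\}=1-\frac kn\,xg(x).
\]
Summing over $k$ yields $g(x)\le n/\{1+(n-1)x/2\}$, which extends to $x=1$ by continuity. Let $t=(n-1)\lambda/2$. By (i) and the spectral theorem,
\[
\frac{\Var(S_n)}{n\sigma^2}\le\E[Z(I+t\mathcal K)^{-1}Z]
=\sup_F\big\{2\E[ZF]-\E[F^2]-t\,|\E[\psi(X)F]|^2\big\}.
\]
Write $W=\tilde\beta^\top\psi(X)$, where $|\tilde\beta|^2=(p+1)|\beta|^2$. Splitting $Z=(Z-W)+W$ and completing both squares bounds the supremum by $\E[(Z-W)^2]+|\tilde\beta|^2/t$. Since $n/t\le4/\lambda$ for $n\ge2$, (ii) follows.

(iii) There are finitely many strata, so Theorem \ref{thm:margin} gives
\begin{equation}\label{strata}
\sum_{k\le n}(T_k-\pi)f(X_k)=O_P(1)\quad\text{for every function }f .
\end{equation}
With $\widetilde Z_k=Z_k-\E[Z_k\mid X_k]$, it follows that $S_n=\sum_{k\le n}(T_k-\pi)\widetilde Z_k+O_P(1)$. The summands are martingale differences for the filtration generated by $(X_i,T_i)_{i\le k+1}$ and $(Z_i)_{i\le k}$. Let $f(x)=\Var(Z\mid X=x)$. By \eqref{square}, \eqref{strata} and the law of large numbers, the average of their conditional variances satisfies
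\[
\frac1n\sum_{k=1}^n(T_k-\pi)^2f(X_k)\xrightarrow{P}\sigma^2\E[f(X)].
\]
The summands are dominated by the i.i.d.\ square integrable variables $|\widetilde Z_k|$, so Lindeberg's condition holds. The martingale central limit theorem gives (iii).
\end{proof}

\end{document}
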